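\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\ra}{\longrightarrow}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Galois groups of elliptic curve $L$-functions]{A second moment proof of maximality for Galois groups\\ of elliptic curve $L$-functions}
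\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N36, 11G05 (Primary); 11E08, 11R32, 14D10 (Secondary)}
\keywords{$L$-functions over function fields, orthogonal monodromy, Tur\'an sieve}

\begin{abstract}
F. Jouve proved, with a power saving, that most $L$-functions in a one-parameter family of quadratic twists of an elliptic curve over $\F_q(t)$ have large Galois group. We give a short proof of this theorem, starting from the same monodromy result of C. Hall. The large sieve is replaced by a variance computation, and the enumeration of polynomials over finite fields by a count inside a torus. For $L$-functions of degree $N\geqslant 5$ we obtain the exact Galois group for all but $O(q^{1-1/(N^2-N+2)}\log q)$ twists, with a constant depending only on the $j$-invariant. This improves the bounds of Jouve and of D. Zywina.
\end{abstract}

\maketitle

\section*{Introduction}

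Katz~\cite{Ka} showed that, in suitable families of elliptic curves over $\F_q(t)$ with $q$ large, most $L$-functions are irreducible over $\Q$ once the linear factors forced by the functional equation are removed. The basic example is the family of twisted Legendre curves
$$
y^2=f(t)\,x(x-1)(x-t),
$$
where $f$ is squarefree of fixed degree and prime to $t(t-1)$. Jouve~\cite{J1} turned this into an estimate, and passed from irreducibility to Galois groups, much as Kowalski~\cite{Ko1} had done for a theorem of Chavdarov~\cite{Ch} on zeta functions of curves. He twists a curve $E$ by $(c-t)g(t)$, with $g$ fixed and $c\in\F_q$. If the $L$-functions have degree $N\geqslant5$, his main theorem says that the number of $c$ giving a small Galois group is
\begin{equation}\label{jouve}
\ll N^2\,|G|\,q^{1-2/(7N^2-7N+4)}\log q,
\end{equation}
where $G$ is the group of an auxiliary cover of the parameter curve. Zywina~\cite{Z2} later determined which of two Weyl groups is the generic one. He also obtained the exponent $1-1/(N^2-N+6)$, with a factor exponential in $\deg g$.

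In this paper we prove the bound
$$
\ll q^{1-1/(N^2-N+2)}\log q,
$$
uniformly in $N$ and $q$, by a shorter argument. Like both earlier proofs, it starts from Hall's theorem~\cite{H} that the monodromy modulo $\ell$ contains the derived group $\Omega$ of the orthogonal group. The difficulty is that $\Omega$ has index four, and that the cosets in which Frobenius falls for different $\ell$ are correlated. Jouve deals with this through the auxiliary cover, a large sieve for cosets, and four families of sieving sets whose sizes come from~\cite{J2} and~\cite{Ka}. Zywina uses Selberg's sieve and six families of sets. We use two observations instead. First, if we subtract from the indicator function of a sieving set its mean \emph{on each coset of $\Omega$}, the functions attached to distinct primes become orthogonal, however the cosets are correlated. It then suffices to expand a square. Second, the spinor norm is a nontrivial character on each of the tori we need, so prescribing it costs a factor of exactly two. Three sieving sets are enough, and one computation handles them in every coset.

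The individual tools are not new. The second moment method is Tur\'an's~\cite{T}, and it serves as a sieve in groups in~\cite{LM}. Sieving Frobenius classes to get a power saving is Kowalski's idea~\cite{Ko1}. Factorization types are counted through maximal tori in~\cite{JKZ}, and in cosets of $\Omega$ in~\cite[Section 6]{Ka}. Our three classes are a signed version of van der Waerden's criterion for the symmetric group~\cite{vdW}. Besides Hall's theorem, the proof quotes only classical results: Weil's bound, the structure of finite orthogonal groups, and Chebyshev's estimate for primes.

One point about the statement needs care. In the preprint version of~\cite{J1}, ``small'' means smaller than the full group $W$ of signed permutations. Read literally, \eqref{jouve} then fails for some families, because a square discriminant can confine the Galois group to a subgroup $W^+$ of index two (see Section~\ref{legendre}). The published theorem, as recalled in~\cite[Section 1.6]{Z2}, counts the $c$ for which the group is neither $W$ nor $W^+$. Our Theorem~\ref{main} contains that statement, and it gives the full group $W$ whenever this obstruction is absent.

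Section~\ref{setting} describes the family and states a first form of the result. Section~\ref{sieve} proves the sieve inequality. In Section~\ref{proof} we state and prove the main theorem, and then specialize it to the Legendre curve.

\medskip
\textbf{Notation.} We write $|X|$ for the cardinality of $X$ and $\mathbf{1}_X$ for its indicator function. The letter $\ell$ denotes a prime. Constants implied by $\ll$ and $\gg$ are absolute from now on, unless we say otherwise. Quadratic spaces are nondegenerate, and $\disc(V)$ is the determinant of a Gram matrix of $V$, taken modulo squares. For a curve $U/\F_q$ we put $\bar U=U\times\overline{\F}_q$, and $\Fr_c$ is the geometric Frobenius class in $\pi_1(U)$ of a point $c\in U(\F_q)$.

\section{A power saving in Katz's Theorem}\label{setting}

Let $P$ be a polynomial of degree $N$ over a field of characteristic not $2$, with $P(0)=1$ and $T^NP(1/T)=\eps P(T)$ for some $\eps=\pm1$. Its \emph{reduced} polynomial is
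$$
P_\red=\begin{cases}
P/(1+\eps T)&\text{if $N$ is odd},\\
P/(1-T^2)&\text{if $N$ is even and $\eps=-1$},\\
P&\text{if $N$ is even and $\eps=1$}.
\end{cases}
$$
This is a monic reciprocal polynomial of even degree, which we always denote by $2n$. If it is separable, its roots form $n$ pairs $\{\alpha,\alpha^{-1}\}$ with $\alpha\neq\pm1$. The definition applies to $P=\det(1-TA)$ for an isometry $A$, with $\eps=\det(-A)$, and it commutes with reduction modulo an odd prime.

\subsection{Finite orthogonal groups}\label{orth}
We need the following standard facts (see~\cite[Sections 1.2, 3.7 and 3.11]{Wi}). A quadratic space $V$ over $\F_\ell$, with $\ell$ odd, is determined by its dimension and discriminant, and both discriminants occur in each positive dimension. If $\dim V=2n$, we put $\eta(V)=1$ or $-1$ according as $(-1)^n\disc(V)$ is a square or not. This sign is multiplicative in orthogonal sums.

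The spinor norm is the homomorphism $O(V)\ra\F_\ell^\times/(\F_\ell^\times)^2$ sending the reflection in $v$ to $\langle v,v\rangle$. Suppose that $\dim V=N\geqslant5$ and $\ell\geqslant5$. The common kernel $\Omega(V)$ of the determinant and the spinor norm has index $4$ in $O(V)$, with abelian quotient, so its cosets are stable under conjugation. The group $\Omega(V)$ is perfect, and its quotient $P\Omega(V)$ by its centre is simple. The simple groups obtained from different primes $\ell\geqslant5$ are not isomorphic. Finally, the order formulas give
\begin{equation}\label{order}
|O(V)|\leqslant2\ell^D,\qquad D=N(N-1)/2.
\end{equation}

\subsection{The family of twists and its monodromy}\label{family}
Let $q$ be a power of a prime $p\geqslant5$ (for $p=3$ see the remark below). Let $E/\F_q(t)$ be an elliptic curve with nonconstant $j$-invariant and with multiplicative reduction at some finite place. Let $m\in\F_q[t]$ be the product of the finite places of bad reduction. (A larger $m$, as allowed in~\cite{J1}, only discards parameters.) Fix a squarefree $g\in\F_q[t]$ of degree $d-1$ prime to $m$, and let $U\subset\A^1$ be the complement of the zeros of $mg$.

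For $c\in U(\F_q)$, let $E_c$ be the quadratic twist of $E$ by $(c-t)g(t)$, and put
$$
L_c(T)=L(E_c/\F_q(t);T/q)\in\Z[1/p][T].
$$
This polynomial satisfies a functional equation as above, with a sign $\eps_c$. We write $L_{\red,c}$ for its reduced polynomial. The degree of $L_c$ does not depend on $c$. It equals
\begin{equation}\label{degree}
N=\deg M_c+2\deg A_c-4,
\end{equation}
where $M_c$ and $A_c$ are the loci of multiplicative and additive reduction of $E_c$. Let $s$ be the number of geometric points of $\PP^1\setminus U$. The curve $E_c$ has bad reduction at the $s-1$ finite ones and additive reduction at $c$, so
\begin{equation}\label{punctures}
s\leqslant N+3.
\end{equation}

Here is the geometric input, which is also that of~\cite{J1} and~\cite{Z2}. It is proved in~\cite[Section 6]{H}; see also~\cite[Section 3]{Z1}, where tameness is recorded as Lemma 3.5.

\begin{theorem}[Hall]\label{hall}
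There are constants $d_0(E)$ and $\ell_0\geqslant5$, the latter depending only on $j(E)$, with the following property. If $d\geqslant d_0(E)$, then for each prime $\ell\geqslant\ell_0$ other than $p$ there are an $N$-dimensional quadratic space $V_\ell$ over $\F_\ell$ and a continuous homomorphism $\rho_\ell:\pi_1(U)\ra O(V_\ell)$ such that:
\begin{itemize}
\item[(H1)] $\det(1-T\rho_\ell(\Fr_c))\equiv L_c(T)\pmod\ell$ for all $c\in U(\F_q)$;
\item[(H2)] $\rho_\ell$ is tamely ramified;
\item[(H3)] $\rho_\ell(\pi_1(\bar U))$ contains $\Omega_\ell=\Omega(V_\ell)$.
\end{itemize}
The same constants serve over every finite extension of $\F_q$.
\end{theorem}

From now on we assume that $d\geqslant d_0(E)$ and $N\geqslant5$, and we set
$$
\gamma=\frac1{N^2-N+2}=\frac1{2D+2}.
$$
A first consequence of our main result reads as follows.

\begin{theorem}\label{irred}
We have
$$
|\{c\in U(\F_q)\mid L_{\red,c}\text{ is reducible over }\Q\}|\ll q^{1-\gamma}\log q,
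$$
with an implied constant depending only on $j(E)$.
\end{theorem}

\begin{remark}
The curve $E$ and the characteristic enter our proof only through (H1)--(H3) and~\eqref{punctures}. The notation of~\cite{J1} allows $p=3$, but that paper works under Hall's hypotheses. It takes from~\cite{H} both the monodromy and the formula~\eqref{degree}, which presupposes tame ramification. Theorems~\ref{irred} and~\ref{main} hold for $p=3$, with the same proof, whenever this input does.
\end{remark}

\section{A second moment inequality}\label{sieve}

In this section all primes $\ell,\ell'$ are at least $\ell_0$ and different from $p$.

\subsection{Two primes at a time}
We begin with two standard lemmas.

\begin{lemma}\label{goursat}
If $\ell\neq\ell'$, then $(\rho_\ell\times\rho_{\ell'})(\pi_1(\bar U))$ contains $\Omega_\ell\times\Omega_{\ell'}$.
\end{lemma}

\begin{proof}
The derived group of this image lies in $\Omega_\ell\times\Omega_{\ell'}$. It projects onto both factors, by (H3) and because they are perfect. If it were a proper subgroup, Goursat's lemma would give a simple quotient common to $\Omega_\ell$ and $\Omega_{\ell'}$. But their only simple quotients are $P\Omega(V_\ell)$ and $P\Omega(V_{\ell'})$, which are not isomorphic.
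\end{proof}

The second lemma is a form of the explicit Chebotarev theorem (compare~\cite{Ko2}).

\begin{lemma}\label{weil}
Let $\rho$ be a continuous, tamely ramified homomorphism from $\pi_1(U)$ onto a finite group $G$, and put $G^\geom=\rho(\pi_1(\bar U))$. Let $\psi$ be a class function on $G$ with $|\psi|\leqslant1$ whose sum over each coset of $G^\geom$ is zero. Then
$$
\Bigl|\sum_{c\in U(\F_q)}\psi(\rho(\Fr_c))\Bigr|\leqslant s\sqrt{q\,|G|}.
$$
\end{lemma}

\begin{proof}
Write $\psi=\sum_\chi a_\chi\chi$ in terms of irreducible characters. The hypothesis gives $a_\chi=0$ if $\chi$ factors through $G/G^\geom$. Any other irreducible representation has no nonzero $G^\geom$-invariant vector, since $G^\geom$ is normal. By Weil's theorem~\cite{We} and tameness, its Artin $L$-function on $U$ is a polynomial of degree $(s-2)\chi(1)$ whose inverse roots have modulus at most $\sqrt q$ (see~\cite[Chapters 2 and 3]{KaG} for the cohomological formulation). Hence $|\sum_c\chi(\rho(\Fr_c))|\leqslant s\chi(1)\sqrt q$ for these $\chi$. By Cauchy--Schwarz and Parseval,
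$$
\sum_\chi|a_\chi|\chi(1)\leqslant\Bigl(\sum_\chi|a_\chi|^2\Bigr)^{1/2}\Bigl(\sum_\chi\chi(1)^2\Bigr)^{1/2}\leqslant\sqrt{|G|},
$$
and the lemma follows.
\end{proof}

\subsection{Centring on cosets}
The next proposition is all the sieve theory we need.

\begin{proposition}\label{turan}
Let $\Lambda$ be a nonempty set of primes $\ell\leqslant y$, and let $\delta>0$. For each $\ell\in\Lambda$, let $\Theta_\ell\subset O(V_\ell)$ be a conjugacy invariant set containing a proportion at least $\delta$ of every coset of $\Omega_\ell$. Then the set
$$
S=\{c\in U(\F_q)\mid\rho_\ell(\Fr_c)\notin\Theta_\ell\text{ for all }\ell\in\Lambda\}
$$
satisfies
$$
|S|\leqslant\delta^{-2}\Bigl(\frac q{|\Lambda|}+2s\sqrt q\,y^D\Bigr).
$$
\end{proposition}

\begin{proof}
For $A\in O(V_\ell)$ put
$$
\psi_\ell(A)=\frac{|\Theta_\ell\cap A\Omega_\ell|}{|\Omega_\ell|}-\mathbf 1_{\Theta_\ell}(A).
$$
This is a class function with values in $[-1,1]$. It sums to zero on each coset of $\Omega_\ell$, and it is at least $\delta$ outside $\Theta_\ell$. Write $X_\ell(c)=\psi_\ell(\rho_\ell(\Fr_c))$.

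Let $\ell\neq\ell'$, and let $G$ be the image of $\rho_\ell\times\rho_{\ell'}$. By Lemma~\ref{goursat}, each coset of $G^\geom$ is a disjoint union of sets $A\Omega_\ell\times A'\Omega_{\ell'}$. The function $\psi_\ell\otimes\psi_{\ell'}$ sums to zero on each of these. So Lemma~\ref{weil} and~\eqref{order} give
$$
\Bigl|\sum_{c\in U(\F_q)}X_\ell(c)X_{\ell'}(c)\Bigr|\leqslant2s\sqrt q\,y^D.
$$
For $\ell=\ell'$ the same sum is at most $q$. Therefore
$$
|S|\,\delta^2|\Lambda|^2\leqslant\sum_{c\in U(\F_q)}\Bigl(\sum_{\ell\in\Lambda}X_\ell(c)\Bigr)^2\leqslant q|\Lambda|+2s\sqrt q\,y^D|\Lambda|^2,
$$
as required.
\end{proof}

\section{The main theorem and its proof}\label{proof}

\subsection{From irreducibility to maximality}
Let $W_{2n}$ be the group of permutations of $2n$ objects that preserve a given partition into $n$ pairs. An element $w$ induces a permutation $\bar w\in\mathfrak S_n$ of the pairs. Above a cycle of $\bar w$ of length $r$ there are either two $r$-cycles of $w$ or one $2r$-cycle. We give the cycle the sign $e=1$ in the first case and $e=-1$ in the second, and we denote it by $[r,e]$. The \emph{type} of $w$ is the list of its signed cycles. The product $\eta(w)$ of their signs is the signature of $w$ on the $2n$ objects, and we put $W_{2n}^+=\ker\eta$.

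If $L_{\red,c}$ is separable of degree $2n$, its Galois group $\Gal_c$ over $\Q$ permutes the pairs $\{\alpha,\alpha^{-1}\}$ of roots, so it is a subgroup of $W_{2n}$. There is one further constraint, identified by Zywina~\cite[Section 1.3]{Z2}. Call the family \emph{split} if $N$ is even and $\eta(V_\ell)=1$ for all but finitely many $\ell$.

\begin{lemma}\label{split}
Suppose that $N=2n$, that $\eps_c=1$ and that $L_c$ is separable. Then $\Gal_c\subset W_{2n}^+$ if and only if the family is split.
\end{lemma}

\begin{proof}
Choose one root $\alpha_i$ in each pair. The group $\Gal_c$ acts on $\prod_i(\alpha_i-\alpha_i^{-1})\neq0$ through the character $\eta$, and the square of this product is $\Delta=(-1)^nL_c(1)L_c(-1)$. So $\Gal_c\subset W_{2n}^+$ if and only if $\Delta$ is a square in $\Q$, that is, a square modulo all but finitely many primes.

Let $\ell$ be large and $A=\rho_\ell(\Fr_c)$, so that $\det A=1$. The form $\langle(A^{-1}-A)v,v'\rangle$ on $V_\ell$ is alternating, so its determinant is a square. By (H1) this determinant is
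$$
\det(1-A^2)\,\disc(V_\ell)=\Delta\cdot(-1)^n\disc(V_\ell)\neq0.
$$
Thus $\Delta$ is a square modulo $\ell$ exactly when $\eta(V_\ell)=1$.
\end{proof}

Accordingly, we say that $L_{\red,c}$, of degree $2n$, has \emph{maximal Galois group} if it is separable and
$$
\Gal_c=\begin{cases}
W_{2n}^+&\text{if the family is split and }\eps_c=1,\\
W_{2n}&\text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{main}
In the setting of Section~\ref{family}, assume that $N\geqslant5$ and $d\geqslant d_0(E)$. Then
$$
|\{c\in U(\F_q)\mid L_{\red,c}\text{ does not have maximal Galois group}\}|\ll\ell_0\,q^{1-\gamma}\log q,
$$
where $\gamma^{-1}=N^2-N+2$, the number $\ell_0$ depends only on $j(E)$, and the implied constant is absolute. The same holds with $q$ replaced by any power of $q$.
\end{theorem}

This bound implies~\eqref{jouve}, and it requires no lower bound on $q$. It also implies Theorem~\ref{irred}, since $W_{2n}^+$ is transitive on the $2n$ roots when $n\geqslant2$.

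\subsection{Three conjugacy classes}
Let $n\geqslant2$ and $e=\pm1$, with $e=-1$ if $n=2$. We define three types, in each of which the product of the signs is $e$:
\begin{align*}
\tau_1(n,e)&=[n,e],\\
\tau_2(n,e)&=[n-1,e]\,[1,1],\\
\tau_3(n,e)&=\begin{cases}
[2,-1]&\text{if }n=2,\\
[2,-1]\,[n-2,-e]&\text{if $n$ is odd},\\
[2,-1]\,[n-3,-e]\,[1,1]&\text{if $n\geqslant4$ is even}.
\end{cases}
\end{align*}

\begin{lemma}\label{criterion}
Let $H$ be a subgroup of $W_{2n}$ containing an element $w_i$ of type $\tau_i(n,e)$ for $i=1,2,3$. Then $H\supset W_{2n}^+$. If $e=-1$, then $H=W_{2n}$.
\end{lemma}

\begin{proof}
The image of $H$ in $\mathfrak S_n$ contains an $n$-cycle and an $(n-1)$-cycle, so it is doubly transitive. Let $b$ be the product of the odd cycle lengths of $\bar w_3$. Then $\bar w_3^{\,b}$ is a transposition, so the image is all of $\mathfrak S_n$.

The element $w_3^{2b}$ swaps the two objects within each of two pairs and fixes everything else. Its conjugates under $H$ do the same for any two pairs, so they generate the kernel of the surjection
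$$
W_{2n}\ra\{\pm1\}\times\mathfrak S_n,\qquad w\longmapsto(\eta(w),\bar w).
$$
Hence $H$ is the preimage of a subgroup that projects onto $\mathfrak S_n$. Such a subgroup is either the whole product or the graph of a character of $\mathfrak S_n$. It is not the graph of the signature, because $\eta(w_1)=\eta(w_2)$ while $\bar w_1$ and $\bar w_2$ have opposite signatures. So $H$ is $W_{2n}$ or $W_{2n}^+$. If $e=-1$, then $w_1\notin W_{2n}^+$.
\end{proof}

\subsection{Local densities}
Let $V$ be a quadratic space over $\F_\ell$. We say that $A\in O(V)$ \emph{has type $\tau$} if $\det(1-TA)_\red$ is separable and the permutation $\alpha\mapsto\alpha^\ell$ of its roots has type $\tau$. The degree $2n$ of this polynomial depends only on $\dim V$ and $\det A$, so it is constant on each coset of $\Omega(V)$.

\begin{lemma}\label{density}
Let $\dim V=N\geqslant5$ and $\ell\geqslant20N$. Let $\kappa$ be a coset of $\Omega(V)$, with reduced degree $2n$. Let $\tau=[r_1,e_1]\cdots[r_k,e_k]$, where $k\leqslant3$ and $\sum r_i=n$. If $2n=N$, assume that $\prod e_i=\eta(V)$. Then the proportion of elements of $\kappa$ having type $\tau$ is at least $1/(4\nu)$, where $\nu=k!\prod_i(2r_i)$.
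\end{lemma}

\begin{proof}
\emph{Step 1: the torus of one cycle $[r,e]$.} Let $F=\F_{\ell^r}$, and let $\Nm$ be the norm from $F$ to $\F_\ell$. It induces a bijection on square classes. Choose $\beta\in F^\times$, a square if $e=1$ and a nonsquare if $e=-1$, and put $R=F[\theta]/(\theta^2-\beta)$. Thus $R$ is $F\times F$ or $\F_{\ell^{2r}}$. Let $v\mapsto\bar v$ be the $F$-automorphism with $\bar\theta=-\theta$, and give $R$ the form $\Tr_{R/\F_\ell}(v\bar v')$. The group
$$
\cT=\{z\in R\mid z\bar z=1\}
$$
acts on $R$ by multiplication, through isometries of determinant $\Nm(z\bar z)=1$.

For $u\in R^\times$ we have $R=Fu\perp F\theta u$. The form on $Fu$ is $(au,a'u)\mapsto\Tr_{F/\F_\ell}(2u\bar u\,aa')$, so
\begin{equation}\label{line}
\disc(Fu)=\Nm(u\bar u)\,\disc(F\cdot1).
\end{equation}
This has two consequences. Taking $u=\theta$ gives $\disc(R)=\Nm(-\beta)=(-1)^r\Nm(\beta)$, so $\eta(R)=e$. Next, the map $\sigma_u:v\mapsto-(u/\bar u)\bar v$ is $-1$ on $Fu$ and $1$ on $F\theta u$. It is the product of the reflections in an orthogonal basis of $Fu$, so its spinor norm is $\disc(Fu)$. Since $\sigma_u\sigma_1$ is multiplication by $u/\bar u\in\cT$, this element has spinor norm $\Nm(u\bar u)$ by~\eqref{line}. As $u\bar u$ takes every value in $F^\times$, \emph{the spinor norm is nontrivial on $\cT$}.

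An $F$-algebra homomorphism $R\ra\overline{\F}_\ell$, written $z\mapsto a$, identifies $\cT$ with the group of the $\ell^r-e$ nonzero solutions of $a^{\ell^r}=a^e$. The eigenvalues of $z$ on $R$ are $a^{\pm\ell^j}$ for $0\leqslant j<r$. When they are distinct, Frobenius permutes them with type $[r,e]$. If two of them coincide, then $a^2=1$ or $a^{\ell^j\pm1}=1$ for some $0<j<r$. The number of such $a$ is at most
$$
2+2\ell+\dots+2\ell^{r-1}\leqslant\frac{2|\cT|}{\ell-1}.
$$

\emph{Step 2: the torus of $\tau$.} Now let $R=\prod R_i$ be the orthogonal sum of the algebras attached to the cycles of $\tau$, and let $\cT=\prod\cT_i$. Call $z\in\cT$ \emph{regular} if its $2n$ eigenvalues are distinct. Choose the coordinates $a_1,\dots,a_k$ of $z$ one after another. Each $a_i$ must avoid the values excluded in Step 1 and the eigenvalues of the earlier blocks, of which there are at most $N$. This suffices, because those eigenvalues form a set stable under inversion and Frobenius. So the proportion of nonregular elements is at most
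$$
\frac{3(N+2)}{\ell-1}\leqslant\frac14.
$$
The commutant of a regular $z$ in $\mathrm{End}(R)$ has dimension $2n$, so it is $R$. Hence the centralizer of $z$ in $O(R)$ is $\cT$. Also, at most $\nu$ regular elements share a characteristic polynomial: there are at most $k!$ ways to match the blocks with the signed cycles of Frobenius on the roots, and then $2r_i$ choices for each $a_i$.

\emph{Step 3: counting conjugates.} We can write $V=R\perp V'$ with $\dim V'=N-2n\leqslant2$. If $2n=N$, this holds because $\eta(R)=\prod e_i=\eta(V)$. Otherwise we choose $V'$ with the required discriminant. Let $B\in O(V')$ be the scalar $\det\kappa$ if $\dim V'=1$, a reflection if $\dim V'=2$, and trivial if $V'=0$. Its centralizer in $O(V')$ has order at most $4$.

Every $A_z=z\oplus B$ with $z\in\cT$ has determinant $\det\kappa$. By Step 1, exactly half of them have the spinor norm of $\kappa$, and so lie in $\kappa$. By Step 2, at least $|\cT|/4$ regular elements $z$ satisfy $A_z\in\kappa$. These $A_z$ have type $\tau$, and they represent at least $|\cT|/(4\nu)$ conjugacy classes of $O(V)$, all contained in $\kappa$.

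A regular $z$ has no eigenvalue $\pm1$, so the centralizer of $A_z$ preserves $R$ and $V'$ and has order at most $4|\cT|$. Each of our classes therefore has at least $|O(V)|/(4|\cT|)=|\kappa|/|\cT|$ elements. Together they contain at least $|\kappa|/(4\nu)$ elements.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By the last sentence of Theorem~\ref{hall}, it is enough to treat $q$ itself. Put $x=q^\gamma$ and $C=16\ell_0\geqslant80$.

Suppose first that $x<CN$. Then $x\leqslant C\log q$: this is clear if $x<3$, and otherwise $\log q\geqslant\gamma^{-1}\geqslant N$. So the trivial bound $q=xq^{1-\gamma}$ suffices.

Suppose now that $x\geqslant CN$. The primes in $(x/4,x/2]$ exceed both $\ell_0$ and $20N$. Discard $p$ and, if $N$ is even, keep only the primes giving the more frequent value of $\eta(V_\ell)$. By Chebyshev's estimate, the remaining set $\Lambda$ satisfies $|\Lambda|\gg x/\log x$.

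For $\ell\in\Lambda$ and $i=1,2,3$ we define $\Theta_\ell^{(i)}\subset O(V_\ell)$ coset by coset. In a coset of reduced degree $2n$, it consists of the elements of type $\tau_i(n,e)$, where
$$
e=-1\ \text{ if }2n<N,\qquad e=\eta(V_\ell)\ \text{ if }2n=N.
$$
For given $n$, the sign $e$ does not depend on $\ell\in\Lambda$. Since $N\geqslant5$, we have $n\geqslant2$, and $n=2$ forces $e=-1$, so the types are defined. Each has $k\leqslant3$ and $\prod r_j\leqslant2n\leqslant N$, so that $\nu\leqslant48N$. By Lemma~\ref{density}, Proposition~\ref{turan} applies with $\delta=1/(192N)$ and $y=x/2$.

We have $\sqrt q\,x^D=q/x$, and $2s\leqslant2N+6\leqslant2^D$ by~\eqref{punctures}. So the three sifted sets $S_1,S_2,S_3$ satisfy
$$
|S_i|\leqslant(192N)^2\Bigl(\frac q{|\Lambda|}+\frac qx\Bigr)\ll N^2\,\frac{q\log x}x=N^2\gamma\,q^{1-\gamma}\log q\ll q^{1-\gamma}\log q.
$$

Let $c\in U(\F_q)$ lie outside $S_1\cup S_2\cup S_3$, and let $2n=\deg L_{\red,c}$. By (H1), for each $i$ there is an $\ell\in\Lambda$ modulo which $L_{\red,c}$ is separable, with Frobenius of type $\tau_i(n,e)$. In particular $L_{\red,c}$ is separable. Reduction modulo a prime above $\ell$ in the splitting field is a bijection on the roots and commutes with inversion. So a Frobenius element at that prime is an element of $\Gal_c$ of type $\tau_i(n,e)$.

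If $2n<N$, Lemma~\ref{criterion} gives $\Gal_c=W_{2n}$. If $2n=N$, it gives $\Gal_c\supset W_{2n}^+$, and by Lemma~\ref{split} equality holds exactly when the family is split. In each case $L_{\red,c}$ has maximal Galois group. \qed

\subsection{The Legendre curve}\label{legendre}
Let $E$ be the curve $y^2=x(x-1)(x-t)$, so that $m=t(t-1)$. Here one can take $d_0=2$ and $\ell_0=5$ in Theorem~\ref{hall}, and $N$ is $2d$ for even $d$ and $2d-1$ for odd $d$ (see~\cite[Lemma 6.7]{H}). Theorem~\ref{main} thus gives an estimate that is uniform in all the data.

\begin{corollary}
For the Legendre curve, any $d\geqslant3$ and any $g$ as in Section~\ref{family}, the number of $c\in U(\F_q)$ for which $L_{\red,c}$ does not have maximal Galois group is $\ll q^{1-\gamma}\log q$, with an absolute implied constant.
\end{corollary}

\begin{remark}
Using known cases of the Birch and Swinnerton-Dyer conjecture, Zywina~\cite[Section 1.6]{Z2} decides from the Kodaira symbols whether a family is split. We have not used this computation. For the Legendre curve with $d$ even, he finds that the family is split, and that $\eps_c=1$ exactly when $c(c-1)g(0)g(1)$ is a square in $\F_q$. For large $q$, about half of these twists therefore have Galois group $W_{2d}^+$. So the group $W^+_{2n}$ cannot be removed from the definition of maximality.
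\end{remark}

\end{document}
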